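\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\centerline{\Large A note on the multipoint statistics}
\centerline{\Large of the forced Burgers equation}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}

For a white noise force linear in the spatial coordinate, Eule and Friedrich expressed the multipoint distributions of the Burgers velocity through the joint distribution of three random parameters, which remained undetermined. We calculate the time integral of this distribution in closed form and reduce its time dependence to one linear ordinary differential equation. For any viscosity, this makes all multipoint distributions explicit in two ensembles: at a given intrinsic time of the flow, and in the stationary state obtained by restarting the flow after each blow-up. We prove, without any closure assumption, that the stationary state conditioned on strong stretching tends to the distribution proposed by Polyakov.\\

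PACS number(s): 02.50.-r, 05.10.Gg, 05.40.-a, 47.27.-i\\

The Burgers equation is a standard testing ground for statistical theories of turbulence \cite{BK}. Under random forcing its multipoint probability distributions obey a hierarchy which does not close. Polyakov \cite{Polyakov} closed it by a conjectured operator product expansion, and expanded the force correlation to second order in the distance. For velocity increments the latter step amounts to a force linear in the coordinate,
\begin{equation}\label{burgers}
\partial_t v+v\,\partial_r v=\nu\,\partial_r^2 v+G(t)\,r ,\qquad
\langle G(t)G(t')\rangle=2Q\,\delta(t-t') .
\end{equation}
Here $G$ is Gaussian with zero mean, and we choose units in which $Q=1$.

Let $v(r,0)=a_0r+w(r,0)$ with $w(\cdot,0)$ bounded and continuous, and let $w(\xi,\tau)$ be the Hopf--Cole solution of the unforced equation. Eule and Friedrich \cite{EF} solved eq.~(\ref{burgers}) by
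\begin{equation}\label{ansatz}
v=ar+\Lambda w(\Lambda r,\tau),\qquad
\dot a=-a^2+G,\quad \dot\Lambda=-a\Lambda,\quad \dot\tau=\Lambda^2 ,
\end{equation}
where $(a,\Lambda,\tau)$ starts at $(a_0,1,0)$. The solution lives until the random time $T$ at which $a$ reaches $-\infty$. If $P(a,\Lambda,\tau;t)$ is the distribution of the parameters on the event $t<T$, their formula for the $N$-point distribution is
\begin{equation}\label{multi}
f(\{v_i,r_i\})=\int da\,d\Lambda\,d\tau\;P\;
\prod_{i=1}^N\delta\big(v_i-ar_i-\Lambda w(\Lambda r_i,\tau)\big).
\end{equation}
However, in \cite{EF} and in the later review \cite{LMN}, $P$ is only specified as the solution of a Fokker--Planck equation in three variables and time.

Subsequent work has enlarged the class of solvable deterministic forces and coefficients \cite{BP,ZH}. On the stochastic side, several marginals of $P$ are understood. The slope $a$ is the Riccati process of Frisch and Lloyd and of Halperin \cite{FLH}, for which exact multichannel results have appeared recently \cite{Fyo}. Bouchaud and M\'ezard \cite{BM} obtained its stationary law under reinjection. Moments of $\Lambda$ are the subject of the theory of generalized Lyapunov exponents \cite{CTT}. After a random change of time, $\Lambda^{-3}/3$ is a randomly accelerated particle on a half-line, a problem solved by McKean, Lachal and Burkhardt \cite{MLB} (see \cite{Belan} for position dependent noise). None of these results includes the intrinsic time $\tau$, which eq.~(\ref{multi}) requires whenever $w$ is unsteady. To our knowledge the joint law of all three parameters has not been found.

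In this note we prove that, \emph{for every $a_0$,}
\begin{equation}\label{main}
{\cal P}(a,\Lambda,\tau):=\int_0^\infty P\,dt
=\frac{1}{\Lambda\tau^2}\,
H\Big(\frac1\tau-a_0,\;a+\frac{\Lambda^2}{\tau},\;\frac{\Lambda}{\tau}\Big),
\end{equation}
\emph{with the parameter-free function}
\begin{align}
H(\alpha,\beta,s)&=\frac{3}{2\sqrt\pi}\int_0^s\frac{d\sigma}{\sqrt\sigma}\;
e^{\alpha\beta(s-\sigma)-(s^3-\sigma^3)/3}\;U(\alpha,\beta,\sigma),\label{H}\\
U(\alpha,\beta,\sigma)&=\iint\frac{dk\,dl}{(2\pi i)^2}\;
e^{\frac23(k^{3/2}+l^{3/2})-2\sigma\sqrt{kl}-\alpha k-\beta l}.\label{U}
\end{align}
The contours are upward vertical lines in the right half-plane, and powers have their principal values. In the variables $\sqrt k,\sqrt l$, eq.~(\ref{U}) is a diffraction integral of hyperbolic umbilic type. The generating function of $H$ is a single integral of elementary functions. \emph{For $k,l\ge0$ and $k+l+m<0$,}
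\begin{equation}\label{gen}
\int_{s>0} e^{k\alpha+l\beta+ms}H\,d\alpha\,d\beta\,ds
=J(D,n):=\int_{-\infty}^{D}\frac{e^y\,dy}{\sqrt{y^2-4n/9}},
\end{equation}
\emph{where}
\begin{equation}\label{Dn}
D=\tfrac23\big(k^{3/2}+l^{3/2}\big),\qquad n=k^3+l^3+m^3-3klm .
\end{equation}
In this range $n<0$, because $2n=(k+l+m)[(k-l)^2+(l-m)^2+(m-k)^2]$. The function $J$ is real analytic for real $D$ and $n<0$.

The idea of the derivation is to follow all initial slopes $a_0$ under the same noise. A Laplace transform in $a_0$ then recovers the information carried by $\tau$.

We begin with Hill's equation $\ddot b=Gb$, as in \cite{EF}. Let $b_0$ and $c$ be the solutions with initial data $(1,0)$ and $(0,1)$, and put $b=b_0+a_0c$. Since $b\dot c-\dot bc=1$, we have $a=\dot b/b$, $\Lambda=1/b$ and $\tau=c/b$, and $T$ is the first zero of $b$. The three arguments of $H$ in eq.~(\ref{main}) become
\begin{equation}\label{abs}
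\alpha=b_0/c,\qquad \beta=\dot c/c,\qquad s=1/c .
\end{equation}
They do not depend on $a_0$, and are defined up to the first positive zero $T_*$ of $c$. As $\dot\alpha=-s^2$, the variable $\alpha$ decreases from $+\infty$. Hence $t<T$ holds exactly when $t<T_*$ and $\alpha>-a_0$, and then
\begin{equation}\label{subst}
b=(\alpha+a_0)/s,\qquad a=\beta-s/b .
\end{equation}

For $\re p\ge0$, let $H_p$ be the measure which assigns to a function $\chi(\alpha,\beta,s)$ the value $\langle\int_0^{T_*}e^{-pt}s\,\chi\,dt\rangle$. Its generating function is
\begin{equation}\label{Psi}
\Psi_p(k,l,m)=\Big\langle\int_0^{T_*}dt\;e^{-pt}\,s\,e^{k\alpha+l\beta+ms}\Big\rangle .
\end{equation}
Because $d\alpha\,d\beta\,ds=\tau^{-3}da\,d\Lambda\,d\tau$, the transform $\int_0^\infty e^{-pt}P\,dt$ equals the right side of eq.~(\ref{main}) with $H_p$ in place of $H$. It remains to show that $\Psi_0=J(D,n)$ and that $H_0$ has the density (\ref{H}).

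To this end we take $q$ purely imaginary and $\re k=\re l=\kappa>0$, and consider
\begin{equation}\label{R}
R(k,l)=\int_{-\infty}^\infty da_0\;e^{-ka_0}
\Big\langle\int_0^Tdt\;e^{-pt}\,b^q\,e^{la}\Big\rangle .
\end{equation}
This integral converges absolutely. Indeed, $a$ is a one-dimensional diffusion with scale density $e^{a^3/3}$ and speed density $e^{-a^3/3}$, so its mean occupation density is
\begin{equation}\label{g}
g(a_0,a)=e^{-a^3/3}\int_{-\infty}^{\min(a_0,a)}e^{x^3/3}\,dx .
\end{equation}
Setting $a=x+z$ and performing the Gaussian integral over $x$, we find
\begin{align}
\iint e^{\kappa(a-a_0)}g\,da_0\,da
&=\frac1\kappa\int_0^\infty\sqrt{\frac\pi z}\;e^{\kappa z-z^3/12}\,dz<\infty,\label{finite}\\
\langle T\rangle=\int g\,da\;\le\;\langle T_*\rangle
&=\int_0^\infty\sqrt{\frac\pi z}\;e^{-z^3/12}\,dz
=\frac{\sqrt\pi}{3}\,12^{1/6}\,\Gamma(\tfrac16).\label{life}
\end{align}
In the second line we used that $T$ increases to $T_*$ as $a_0\to\infty$. Since $|e^{-pt}b^q|\le1$, the function $R$ is bounded and continuous in $\im k$ and $\im l$.

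We evaluate $R$ in two ways. First, at fixed time and noise we replace $a_0$ by $b$ according to eq.~(\ref{subst}). Then $da_0=s\,db$, and the exponent $la-ka_0$ becomes $k\alpha+l\beta-s(kb+l/b)$. We use
\[
\int_0^\infty b^qe^{-s(kb+l/b)}db
=(l/k)^{\frac{1+q}2}\int_{-\infty}^\infty e^{(1+q)\theta-2s\sqrt{kl}\cosh\theta}d\theta ,
\]
which is a substitution for $k,l>0$ and extends by analyticity to $\re k,\re l>0$. This gives
\begin{equation}\label{slice}
R=(l/k)^{\frac{1+q}2}\int_{-\infty}^\infty d\theta\;
e^{(1+q)\theta}\,\Psi_p\big(k,l,-2\sqrt{kl}\cosh\theta\big).
\end{equation}
For $k=l=\kappa$ and $p=q=0$ all integrands are positive, so their order may be interchanged. This case dominates the general one, because $\re\sqrt{kl}\ge\kappa$. By monotonicity in $m$ it also shows that
\begin{equation}\label{diag}
\Psi_0(\kappa,\kappa,m)<\infty\qquad\text{for } m<-2\kappa .
\end{equation}
As $q$ is imaginary, the integral in eq.~(\ref{slice}) is the Fourier transform of the integrable function $e^\theta\Psi_p$, and determines it.

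Second, we apply It\^o's formula to $e^{-pt}b^q\chi(a)$, with $\chi$ smooth and compactly supported. This quantity vanishes near $t=T$, and $\langle T\rangle$ is finite, so
\[
\Big\langle\int_0^Te^{-pt}b^q\,\big[\chi''-a^2\chi'+(qa-p)\chi\big]\,dt\Big\rangle=-\chi(a_0).
\]
Thus the occupation density $\gamma(a_0,a)$ weighted by $e^{-pt}b^q$ satisfies
\[
\partial_a^2\gamma+\partial_a(a^2\gamma)+(qa-p)\gamma=-\delta(a-a_0).
\]
After multiplication by $e^{\kappa(a-a_0)}$, every term is a tempered distribution by eq.~(\ref{finite}). Fourier transformation in both variables yields
\begin{equation}\label{ode}
l\,\partial_l^2R-q\,\partial_lR-(l^2-p)R=2\pi\,\delta(\im l-\im k),
\end{equation}
where $\partial_l=-i\,\partial/\partial\im l$. By continuity of $R$, this holds for each fixed $k$. The operator on the left is familiar from \cite{FLH,CTT}, and at $p=0$ it is the operator of Polyakov's scaling equation \cite{Polyakov}.

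At either end of the line $\re l=\kappa$, the homogeneous equation has two solutions with the Liouville--Green behaviour $l^{(2q-1)/4}\exp(\pm\frac23l^{3/2})$. One decays and the other is unbounded. Let $\psi_+$ and $\psi_-$ be the solutions which decay at $\kappa+i\infty$ and $\kappa-i\infty$, respectively. Now $R$ is bounded and continuous, and $\partial_lR$ jumps by $2\pi i/k$ at $l=k$. Therefore
\begin{equation}\label{resolvent}
R=\frac{2\pi i\;\psi_-(k)\,\psi_+(l)}{k\,[\psi_-\psi_+'-\psi_-'\psi_+](k)},
\qquad \im l\ge\im k .
\end{equation}
For $\im l\le\im k$, the functions $\psi_+$ and $\psi_-$ are exchanged in the numerator. The Wronskian cannot vanish. Otherwise, for any $k$ with $\psi_+(k)\neq0$, continuity would make $R$ a multiple of $\psi_+$ on the whole line, and there would be no jump.

Eqs.~(\ref{slice}) and (\ref{resolvent}) fix $\Psi_p$ on a ray in the $m$-plane, and hence for all $\re m<-2\kappa$ by analyticity. This determines $H_p$, and with it $P$. The full time dependent problem is thus reduced to the ordinary differential equation (\ref{ode}) and the inversion of transforms.

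We now put $p=0$, where the inversion can be carried out. With $\mu=(1+q)/3$, the decaying solutions are Bessel functions,
\[
\psi_\pm(l)=l^{\frac{1+q}2}K_\mu\big(\tfrac23e^{\mp i\pi}l^{3/2}\big).
\]
The relations $K_\mu(e^{\pm i\pi}z)=e^{\mp i\pi\mu}K_\mu(z)\mp i\pi I_\mu(z)$ and $K_\mu I_\mu'-K_\mu'I_\mu=1/z$ \cite{DLMF} give the Wronskian $3\pi i\,l^q\cos\pi\mu$. Hence, for $\im l\ge\im k$,
\begin{equation}\label{bessel}
R=\frac23\,(l/k)^{\frac{1+q}2}\,\frac{K_\mu(X)K_\mu(Y)}{\cos\pi\mu},\qquad
X=\tfrac23e^{i\pi}k^{3/2},\quad Y=\tfrac23e^{-i\pi}l^{3/2}.
\end{equation}

To compare this with eq.~(\ref{slice}) we need a product formula of classical type. For $X,Y>0$ and $|\re\mu|<1/2$,
\begin{equation}\label{product}
\frac{K_\mu(X)K_\mu(Y)}{\cos\pi\mu}
=\frac12\int_{-\infty}^\infty d\phi\;e^{\mu\phi}\int_{X+Y}^\infty
\frac{e^{-y}\,dy}{\sqrt{y^2-X^2-Y^2+2XY\cosh\phi}} .
\end{equation}
For its proof we multiply the representation \cite{DLMF}
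\[
K_\mu(X)=\frac{\sqrt\pi\,(X/2)^\mu}{\Gamma(\mu+\frac12)}
\int_0^\infty e^{-X\cosh u}\sinh^{2\mu}u\;du
\]
by the same representation of $K_{-\mu}(Y)=K_\mu(Y)$, with integration variable $u'$. The prefactors combine to $(X/Y)^\mu\cos\pi\mu$. The substitution
\[
y=X\cosh u+Y\cosh u',\qquad e^\phi=\frac{X\sinh^2u}{Y\sinh^2u'}
\]
maps the quadrant bijectively onto $y>X+Y$, $\phi\in\mathbb R$. Its Jacobian is $2(X\sinh u\coth u'+Y\sinh u'\coth u)$. Squaring shows that this is twice the square root in eq.~(\ref{product}), which proves the formula.

With $y=X+Y+z$, $z>0$, the radicand reads $z^2+2z(X+Y)+2XY(1+\cosh\phi)$. If $\re X,\re Y>0$, the numbers $1$, $X+Y$ and $XY$ lie in a common sector of opening less than $\pi$. The radicand then avoids the negative axis, and its modulus is bounded below by a multiple of $\cosh\phi$, locally uniformly in $X,Y$. So eq.~(\ref{product}) extends analytically to $\re X,\re Y>0$.

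Let us choose $k=\kappa-i\eta$ and $l=\kappa+i\eta$ with $\eta>\sqrt3\,\kappa$. Then $X$ and $Y$ are complex conjugates in the right half-plane. Since $\re\mu=1/3$, eq.~(\ref{product}) applies. With $\phi=3\theta$ and $m=-2|k|\cosh\theta$, the triple angle formula gives
\[
X+Y=-D,\qquad X^2+Y^2-2XY\cosh3\theta=\tfrac49\,n .
\]
Comparing eqs.~(\ref{slice}), (\ref{bessel}) and (\ref{product}), we conclude from the uniqueness of Fourier transforms that
\begin{equation}\label{conj}
\Psi_0(\kappa-i\eta,\kappa+i\eta,m)=J(D,n),\qquad m<-2|k| .
\end{equation}

The restriction on $\eta$ is removed as follows. For conjugate $k,l$ and $m<-2|k|$, the number $D$ is real and $n=2\re k^3-2|k|^3\cosh3\theta$ is negative. Fix $\eta>0$ and $m<-2\eta$. By eq.~(\ref{diag}), both sides of eq.~(\ref{conj}) are analytic in $\kappa$ on $0<\kappa<(m^2/4-\eta^2)^{1/2}$. They agree for small $\kappa$, and hence throughout. Complex conjugation and continuity cover $\eta\le0$.

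Next fix $\kappa$ and $m<-2\kappa$. As a function of $\eta$, the left side of eq.~(\ref{conj}) is the Fourier transform of a finite positive measure. If such a transform is analytic at the origin, its defining integral converges along the imaginary axis up to the first singularity on either side (\cite{Lukacs}, Theorem 7.1.1). The right side is analytic at all imaginary $\eta$ with $|\eta|<\kappa$. It follows that $\Psi_0=J(D,n)$ for all real $k,l>0$ with $k+l+m<0$. Fatou's lemma and dominated convergence extend this to $k=0$ and $l=0$. Thus $H_0$ has the generating function (\ref{gen}).

It remains to invert this transform. For this purpose we show that
\begin{equation}\label{pde}
(\partial_m^2-\partial_k\partial_l-m)\,\Psi_0=\frac32\,\frac{e^D}{\sqrt{2\sqrt{kl}-m}} .
\end{equation}
With subscripts denoting derivatives, eq.~(\ref{Dn}) gives
\begin{gather*}
n_m^2-n_kn_l=9mn,\qquad n_{mm}-n_{kl}=9m,\\
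D_kD_l=\sqrt{kl},\qquad D_kn_l+D_ln_k=\tfrac92D\,(\sqrt{kl}-m).
\end{gather*}
The left side of eq.~(\ref{pde}) is therefore
\begin{equation}\label{chain}
m\,[\,9nJ_{nn}+9J_n-J\,]-\sqrt{kl}\,J_{DD}-\tfrac92D\,(\sqrt{kl}-m)\,J_{Dn}.
\end{equation}
Put $\rho=(D^2-4n/9)^{1/2}$. The function $j=(y^2-4n/9)^{-1/2}$ obeys $9nj_{nn}+9j_n=j_{yy}$, so the square bracket equals
\[
\int_{-\infty}^De^y(j_{yy}-j)\,dy=-e^D(\rho^{-1}+D\rho^{-3}).
\]
Moreover $J_{DD}=e^D(\rho^{-1}-D\rho^{-3})$ and $J_{Dn}=\frac29e^D\rho^{-3}$. The terms in $\rho^{-3}$ cancel, and expression (\ref{chain}) reduces to $-(m+\sqrt{kl})\,e^D/\rho$. Eq.~(\ref{pde}) now follows from $m+\sqrt{kl}<0$ and the factorization
\[
\rho^2=\tfrac49\,(m+\sqrt{kl})^2\,(2\sqrt{kl}-m).
\]

By analyticity, eq.~(\ref{pde}) holds for complex arguments with $\re k,\re l>0$ and $\re(k+l+m)<0$. Its right side equals
\[
\frac32\int_0^\infty\frac{ds}{\sqrt{\pi s}}\;e^{ms}\,e^{D-2s\sqrt{kl}} .
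\]
On vertical lines $e^D$ decays faster than exponentially and $|e^{-2s\sqrt{kl}}|\le1$. Fourier inversion therefore gives, in the sense of distributions on $\mathbb R^3$,
\begin{equation}\label{first}
(\partial_s+s^2-\alpha\beta)\,H_0=\frac{3}{2\sqrt{\pi s}}\;U(\alpha,\beta,s)\,{\bf 1}_{s>0}.
\end{equation}
The function (\ref{H}), extended by zero to $s<0$, solves the same equation. Hence $e^{s^3/3-\alpha\beta s}(H_0-H)$ is independent of $s$. It vanishes for $s<0$, so $H_0=H$. This completes the proof of eqs.~(\ref{main})--(\ref{gen}).

As a check, eq.~(\ref{gen}) predicts
\[
\langle T_*\rangle=\int_{-\infty}^0\Psi_0(0,0,m)\,dm
=\Big(\frac94\Big)^{1/3}\,\frac{\Gamma(\frac23)\Gamma(\frac13)\Gamma(\frac16)}{3\sqrt\pi},
\]
which agrees with the classical value (\ref{life}).

Let us now return to the velocity field, for which the result supplies two normalized ensembles. In the first, the flow is observed at a prescribed intrinsic time. Since $b(T)=0$ and $c(T)>0$, the variable $\tau=c/b$ takes every positive value exactly once before blow-up. Because $d\tau=\Lambda^2dt$, the density of $(a,\Lambda)$ at that instant is $\Lambda^2{\cal P}$. This holds for every $\tau>0$, since the trajectories and ${\cal P}$ are continuous. The $N$-point distribution is thus
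\begin{equation}\label{clock}
f_\tau(\{v_i,r_i\})=\int da\,d\Lambda\;\Lambda^2\,{\cal P}(a,\Lambda,\tau)
\prod_{i=1}^N\delta\big(v_i-ar_i-\Lambda w(\Lambda r_i,\tau)\big).
\end{equation}

The second ensemble is stationary. As stressed in \cite{EF}, blow-up prevents a stationary limit of $P$ itself. Following the reinjection idea of \cite{BM}, we restart the flow from $v(r,0)$ after each blow-up. A right-continuous regenerative process whose cycle length is nonlattice and has finite mean converges in law to its normalized mean occupation measure over one cycle (\cite{Asmussen}, Theorem VI.1.2). Here the mean is finite by eq.~(\ref{life}). The zeros of $b$ are simple, so $T$ depends continuously on the Brownian path $\int_0^tG\,dt'$. Constant negative forces produce a whole interval of values of $T$, and therefore its law is nonlattice. Consequently the restarted flow has a stationary limit, whose multipoint distributions are given by eq.~(\ref{multi}) with $P$ replaced by
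\begin{equation}\label{stat}
P_{\rm st}={\cal P}/\langle T\rangle .
\end{equation}
Integration over $\Lambda$ and $\tau$ returns the slope distribution of \cite{BM} for reinjection at $a_0$.

We turn to the relation with Polyakov's theory. Let $f_P$ be the totally asymmetric stable density defined by
\[
\int e^{lx}f_P(x)\,dx=e^{\frac23l^{3/2}},\qquad l\ge0 .
\]
This is the distribution, with left tail $|x|^{-5/2}$, which he proposed for the velocity increment divided by the distance. It is already visible in eq.~(\ref{U}), since $U(\alpha,\beta,0)=f_P(\alpha)f_P(\beta)$. We claim that \emph{in the stationary state, for all real $\lambda_i$, $r_i$ with $\sum_i\lambda_ir_i\ge0$,}
\begin{equation}\label{pol}
\lim_{\epsilon\to0}\Big\langle e^{\sum_i\lambda_iv(r_i)}\;\Big|\;\Lambda<\epsilon\Big\rangle_{\rm st}
=\exp\Big[\frac23\Big(\sum_i\lambda_ir_i\Big)^{3/2}\Big],
\end{equation}
\emph{whatever the viscosity and the initial profile.} The condition selects the flows which have been stretched by a factor larger than $1/\epsilon$.

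For the proof fix $l\ge0$ and let
\[
M_\epsilon(a_0,l)=\Big\langle\int_0^Te^{la}\,{\bf 1}_{\Lambda<\epsilon}\,dt\Big\rangle .
\]
For $k>0$, the substitution (\ref{subst}) gives
\[
\int e^{-ka_0}M_\epsilon\,da_0=\int_{1/\epsilon}^\infty\Psi_0(k,l,-kb-l/b)\,db .
\]
For large $b$ eq.~(\ref{gen}) applies, with $n=k^3(1-b^3)+l^3(1-b^{-3})$, and shows that $\Psi_0\sim\frac32e^D(kb)^{-3/2}$. Hence
\[
\epsilon^{-1/2}\int e^{-ka_0}M_\epsilon\,da_0\;\longrightarrow\;3k^{-3/2}e^D
=e^{\frac23l^{3/2}}\int e^{-ka_0}h(a_0)\,da_0 ,
\]
where
\begin{equation}\label{h}
h(a_0)=\frac6{\sqrt\pi}\int_0^\infty\sqrt z\;f_P(z-a_0)\,dz
\end{equation}
is positive and continuous. By the continuity theorem for Laplace transforms, $\epsilon^{-1/2}M_\epsilon$ tends to $e^{\frac23l^{3/2}}h$ as a measure in $a_0$. For each realization of the noise, $T$, $b$ and $a$ increase with $a_0$, by eq.~(\ref{subst}). So $M_\epsilon$ is monotone in $a_0$, and the convergence holds at every $a_0$. In particular
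\[
\langle e^{la}\,|\,\Lambda<\epsilon\rangle_{\rm st}
=\frac{M_\epsilon(a_0,l)}{M_\epsilon(a_0,0)}\;\longrightarrow\;e^{\frac23l^{3/2}} .
\]
Finally, the maximum principle gives $|v-ar|\le\epsilon\sup|w(\cdot,0)|$ when $\Lambda<\epsilon$. Taking $l=\sum_i\lambda_ir_i$ proves eq.~(\ref{pol}).

The case $l=0$ shows that the conditioning event has probability asymptotic to $h(a_0)\sqrt\epsilon/\langle T\rangle$. Polyakov's distribution is thus an exact law of the rare, strongly stretched states of eq.~(\ref{burgers}). We do not claim that it describes the unconditioned statistics under translationally invariant forcing, for which the analysis of shock formation leads to the exponent $7/2$ instead of $5/2$ \cite{EKMS}.

The function $H$ does have an exact meaning for such forcing. Let $F(x,t)$ be a centered Gaussian force, white in time, and smooth and homogeneous in space. Follow a characteristic $\ddot x=F(x,t)$, regardless of its absorption by shocks. The integral $\int_0^t\partial_xF(x(t'),t')\,dt'$ is a continuous martingale with quadratic variation proportional to $t$, and hence a Brownian motion. In suitable units the tangent map therefore obeys our Hill equation, and eq.~(\ref{abs}) parametrizes all its entries. For an initial slope $a_0$, the first caustic occurs when $\alpha=-a_0$. Since $\dot\alpha=-s^2$, the two remaining parameters at that instant have the joint density $s\,H(-a_0,\beta,s)$.

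The results also carry over to the multidimensional Burgers equation with the isotropic force $G(t){\bf r}$ and a bounded perturbation of the initial flow $a_0{\bf r}$. In that case the solution is ${\bf v}=a{\bf r}+\Lambda{\bf w}(\Lambda{\bf r},\tau)$, with the same three parameters \cite{EF}. They occur once more in Lundgren's transformation \cite{Lundgren} for vortices in the strain $(ax,ay,-2az)$. Eq.~(\ref{main}) applies there when the radial pressure curvature $-(\dot a+a^2)$ is a white noise.

In summary, we have determined the distribution which underlies the multipoint statistics of the linearly forced Burgers equation. At fixed intrinsic time, and in the stationary state with restart, it is given in closed form by eqs.~(\ref{main})--(\ref{U}). At fixed laboratory time we have no closed form, but the problem is reduced to the single ordinary differential equation (\ref{ode}). Polyakov's generating function emerges from the exact solution in the limit of strong stretching.

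\end{document}
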